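\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{subsection}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\op}[1]{\operatorname{#1}}

\begin{document}

\title{\bfseries Unobstructedness of transversely\\ Calabi--Yau foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Bogomolov--Tian--Todorov theorem for transversely
Calabi--Yau holomorphic foliations on compact K\"ahler manifolds, with
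no restriction on how the leaves may move. The full Kuranishi space of
such a foliation is smooth. The foliation also survives, as a
holomorphic foliation, in every small deformation of the ambient
manifold. Both statements follow from a Hodge theoretic degeneration
theorem. We show by an example that the first one fails if the ambient
manifold is not K\"ahler.
\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this paper is to extend the theorem of Bogomolov, Tian and
Todorov \cite{Bo,Ti,To} from Calabi--Yau manifolds to the leaf spaces
of foliations. More precisely, we consider a regular holomorphic
foliation $\F$ on a compact K\"ahler manifold $X$, and assume that $\F$
has a transverse K\"ahler metric and that its normal bundle has
vanishing first Chern class. We prove that the Kuranishi space of $\F$,
viewed as a transversely holomorphic foliation, is smooth. We also
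prove that, for any deformation of $X$, the relative space of
holomorphic foliations is smooth over the base at the point $\F$. The
dimension and the codimension are arbitrary, the leaves need not be
closed, and $X$ itself may be obstructed.

A transversely holomorphic foliation can be deformed in two ways. One
can keep the leaves and vary the transverse complex structure. This
problem is governed by basic cohomology, and the classical proof of
unobstructedness has been carried over to it \cite{Mor}. One can also
move the leaves. The Kuranishi space of Girbau, Haefliger and
Sundararaman \cite{GHS} accounts for both kinds of deformations. It is
governed by the cohomology of $X$ with coefficients in the sheaf of
transverse holomorphic vector fields. This cohomology sees the topology
of the leaves, so transverse Hodge theory does not control it. Indeed
the transverse hypotheses alone do not give smoothness
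(Example~\ref{ex:kodaira}). What makes the theorem true is the Hodge
theory of the ambient manifold.

The paper has three parts.

The first part sets up the deformation problems and analyzes the
transverse geometry. We show that $\F$ is the intersection of a
transversely Euclidean foliation and a fibration over a compact orbifold
with finite fundamental group (Proposition~\ref{prop:structure}).

The second part contains the main technical result,
Theorem~\ref{theo:degeneration}. It says that the filtration of
holomorphic forms by conormal degree gives a degenerate spectral
sequence, with coefficients in any unitary local system.

In the third part we apply this to the Batalin--Vilkovisky algebra of
transverse polyvector fields and deduce the two smoothness statements,
Theorems~\ref{theo:transverse} and~\ref{theo:holomorphic}.

\section{Transversely Calabi--Yau foliations}

In this section we introduce the foliations that we will study and
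describe their structure.

\subsection{Foliations and their deformations}

\subsubsection{Notation}
Except in Example~\ref{ex:kodaira}, $(X,\omega)$ is a connected compact
K\"ahler manifold and $\F$ is a regular holomorphic foliation on $X$ of
rank $r$ and codimension $n$. We write $N=T_X/T_\F$ and
$\Omega^j_\F=\wedge^jT_\F^\vee$. The bundles $N$ and $\wedge^pN^\vee$
carry the Bott connection along the leaves. Their sheaves of flat
sections are denoted by
\[
\Theta\subset N,\qquad \B^p\subset\wedge^pN^\vee .
\]
Thus $\Theta$ and $\B^p$ consist of the holomorphic vector fields and
the holomorphic $p$-forms on the local leaf spaces. The complex
$(\B^\bullet,d)$ is a resolution of $\C_X$. The leafwise de Rham complex
$\Omega^\bullet_\F\otimes\wedge^pN^\vee$ is a resolution of $\B^p$.

For a sheaf $\mathcal S$ on a space $Z$ we put
$h(Z,\mathcal S)=\sum_q\dim H^q(Z,\mathcal S)$.

\subsubsection{The definition}

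\begin{defi}
The foliation $\F$ is {\bfseries transversely K\"ahler} if there is a
closed semipositive $(1,1)$-form $\omega_T$ on $X$ with kernel $T_\F$.
It is {\bfseries transversely Calabi--Yau} if in addition $c_1(N)=0$ in
$H^2(X,\mathbb R)$.
\end{defi}

\begin{ex}
{\bfseries (i)} For $r=0$ we recover compact K\"ahler manifolds with
$c_1=0$. More generally, the fibers of a holomorphic submersion onto
such a manifold form a transversely Calabi--Yau foliation.

\smallskip\noindent
{\bfseries (ii)} Suppose that $N=\E\otimes\OO_X$ for a unitary local
system $\E$. The projection $T_X\to N$ is a holomorphic $\E$-valued
$1$-form, so it is closed. Its local primitives give $\F$ a transverse
Euclidean structure, and $\F$ is transversely Calabi--Yau. This covers
every regular foliation of codimension one with $c_1(N)=0$.
\end{ex}

\begin{rem}
We do not decide whether, in codimension $n\geq2$, the condition
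$c_1(N)=0$ already forces a transverse K\"ahler metric. The existence of
this metric is a hypothesis throughout.
\end{rem}

\subsubsection{Two deformation problems}\label{sss:problems}
As a transversely holomorphic foliation, $\F$ is given by local
$C^\infty$ submersions to $\C^n$ with holomorphic transition maps. By
\cite{GHS} it has a deformation over an analytic germ $\op{Kur}(\F)$,
possibly non-reduced, with two properties. The Kodaira--Spencer map
identifies the tangent space of $\op{Kur}(\F)$ with $H^1(X,\Theta)$, and
every deformation over an analytic germ is induced from this one.

Over a local Artin $\C$-algebra $(R,\mathfrak m)$, a deformation amounts
to a deformation of the cocycle of transition maps. The submersions can
always be adjusted, uniquely up to isomorphism, because sheaves of
$C^\infty$ sections are fine. Hence such deformations are classified by
torsors under $\exp(\Theta\otimes\mathfrak m)$.

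The second problem is holomorphic. Let $\mathcal X\to S$ be a
deformation of $X$ over an analytic germ. We write
$\op{Fol}(\mathcal X/S)$ for the analytic subspace of the relative
Douady space of quotients of $T_{\mathcal X/S}$ that parametrizes
locally free quotients with involutive kernel.

\subsubsection{Relation to earlier work}
The closest results are the following.
\begin{itemize}
\item Versal spaces for transversely holomorphic foliations were
constructed by Duchamp--Kalka \cite{DK} and
Girbau--Haefliger--Sundararaman \cite{GHS}. El Kacimi-Alaoui and Nicolau
\cite{EN} studied the deformations that preserve the underlying smooth
foliation.
\item El Kacimi-Alaoui \cite{EK} developed basic Hodge theory and solved
the transverse Calabi problem. Moriyama \cite{Mor} proved that
transverse Calabi--Yau structures on a \emph{fixed} taut smooth
foliation are unobstructed.
\item Katzarkov--Kontsevich--Pantev \cite{KKP} and Terilla \cite{Te}
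derived unobstructedness from a degeneration property of
Batalin--Vilkovisky algebras. We use their criterion. Iacono--Manetti
\cite{IM} gave a sheaf theoretic proof of the classical theorem. For
recent extensions to manifolds with bundles see \cite{Zh}.
\item The persistence of fibrations under deformation was studied by
Kodaira \cite{Ko}. For fibrations whose total space is Calabi--Yau see
\cite{BDF}. Here the Calabi--Yau condition is on the leaf space, and the
leaves may be dense.
\end{itemize}

\subsection{Structure results}

From now on $\F$ is transversely Calabi--Yau.

\subsubsection{The Ricci flat metric}

\begin{lemma}
The form $\omega_T$ can be chosen so that the local leaf spaces are
Ricci flat.
\end{lemma}
\noindent{\bfseries Proof.}
The transverse Ricci form $\rho$ of $\omega_T$ represents a multiple of
$c_1(N)$. Hence $\rho=i\partial\bar\partial\varphi$ for a real function
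$\varphi$ on $X$. Since $\rho\wedge\omega_T^n=0$, for $r\geq1$ we get
\[
0=\int_X\varphi\,\rho\wedge\omega_T^n\wedge\omega^{r-1}
=-\int_X i\,\partial\varphi\wedge\bar\partial\varphi\wedge
\omega_T^n\wedge\omega^{r-1}.
\]
So $\varphi$ is constant on the leaves and the basic first Chern class
vanishes. Also $\int_X\omega_T^n\wedge\omega^r>0$, so the basic
cohomology in degree $2n$ is non-zero. Under these two conditions the
transverse Calabi--Yau theorem \cite[\S3.5]{EK} gives a Ricci flat
transverse K\"ahler metric.\hfill$\Box$

\subsubsection{The flat factor and the compact factor}
Ricci flat metrics are real analytic. Therefore the germs of parallel
$(1,0)$-vector fields on the local leaf spaces form a unitary local
system $\E$ on $X$. We get a parallel holomorphic decomposition
\[
N=(\E\otimes\OO_X)\oplus N_1 .
\]
By the local de Rham decomposition, each small local leaf space is the
product of a flat factor and a Ricci flat K\"ahler factor on which no
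non-zero germ of a vector field is parallel. Hence the projection
\[
\theta:T_X\longrightarrow\E\otimes\OO_X
\]
is a closed holomorphic $\E$-valued $1$-form. The kernel of
$T_X\to N_1$ is a transversely K\"ahler foliation $\F_1$, whose local
leaf spaces are the second factors. We have
$T_\F=T_{\F_1}\cap\ker\theta$.

\begin{prop}\label{prop:structure}
The leaves of $\F_1$ are compact. The leaf space $Y=X/\F_1$ is a compact
K\"ahler orbifold with finite orbifold fundamental group.
\end{prop}
\noindent{\bfseries Proof.}
We adapt the splitting argument of Cheeger--Gromoll \cite{CG}, in the
form given by Eschenburg--Heintze \cite{EH}. We may assume that the real
codimension $m$ of $\F_1$ is positive.

Choose a bundle-like metric for $\F_1$ inducing the Ricci flat
transverse metric, and lift everything to the universal cover
$\widetilde X$. For a complete bundle-like metric, a geodesic orthogonal
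to one leaf is orthogonal to all the leaves that it meets, and the
distance to a leaf closure is constant along leaves (see \cite{Mol}).
Thus the leaf closures in $\widetilde X$ form a metric space $Q$, and
the projection $\widetilde X\to Q$ maps balls onto balls of the same
radius. In particular $Q$ is a proper geodesic space with a cocompact
isometric action of $\pi_1(X)$.

\smallskip\noindent
{\bfseries Step 1: $Q$ is compact.}
Otherwise $Q$ contains a line $\ell:\mathbb R\to Q$. Let $\delta_s$ be
the distance in $\widetilde X$ to the leaf closure $\ell(s)$. We claim
that on the local leaf spaces
\begin{equation}\label{eq:barrier}
\Delta\delta_s\leq(m-1)/\delta_s
\end{equation}
in the barrier sense, wherever $\delta_s>0$.

Let $\gamma:[0,l]\to\widetilde X$ be a shortest geodesic from a point
$x$ to $\ell(s)$. It is orthogonal to the leaves. A thin neighborhood of
$\gamma$ has a Riemannian submersion onto a Ricci flat manifold, with
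fibers contained in leaves. Let $\bar\gamma$ be the image of $\gamma$.
A curve close to $\bar\gamma$ and ending at $\bar\gamma(l)$ lifts to a
horizontal curve of the same length ending on $\ell(s)$. So its length
is at least the value of $\delta_s$ at its initial point.

It follows that $\bar\gamma$ minimizes length among nearby curves with
the same endpoints. Hence $\bar\gamma(l-\varepsilon)$ has no conjugate
point on $\bar\gamma([0,l-\varepsilon])$. Let $\varrho$ be the distance
from $\bar\gamma(l-\varepsilon)$, measured along geodesics close to
$\bar\gamma$. Near $\bar\gamma(0)$ the function $\varepsilon+\varrho$ is
smooth and is at least $\delta_s$, with equality at $\bar\gamma(0)$. The
Laplacian comparison theorem gives
$\Delta\varrho\leq(m-1)/(l-\varepsilon)$ at that point. This proves
\eqref{eq:barrier}.

Consequently the Busemann functions
$b_\pm=\lim_{s\to+\infty}(\delta_{\pm s}-s)$ are superharmonic on the
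local leaf spaces. Their sum is non-negative and vanishes over $\ell$.
By the strong minimum principle it vanishes identically. Thus $b_+$ is
harmonic, hence smooth. It is $1$-Lipschitz and decreases at unit speed
along a limit of shortest geodesics, so $|\nabla b_+|=1$. The Bochner
formula now shows that $\nabla b_+$ is parallel. This contradicts the
definition of $N_1$.

\smallskip\noindent
{\bfseries Step 2: the leaves are compact.}
By Molino's theorem \cite[Chapter~5]{Mol}, the closures of the leaves of
$\F_1$ in $X$ are the orbits of a locally constant sheaf of transverse
Killing fields. This sheaf is constant on $\widetilde X$. Let $v$ be one
of its sections there. The function $|v|^2$ descends to $Q$, so it
attains its maximum. On the local leaf spaces
$\Delta|v|^2=2|\nabla v|^2$. By the strong maximum principle $v$ is
parallel, and so $v=0$.

Hence the leaves are closed in $X$. The leaf space of a Riemannian
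foliation with compact leaves is an orbifold \cite[\S3.6]{Mol}. Here it
inherits a K\"ahler structure.

\smallskip\noindent
{\bfseries Step 3: the fundamental group.}
Let $\widetilde Y$ be the universal orbifold cover of $Y$. The fibers of
$X\to Y$ are connected, so the orbifold fiber product
$X\times_Y\widetilde Y$ is a connected unramified cover of $X$. We get a
continuous surjection $\widetilde X\to\widetilde Y$ which is constant on
leaves. It factors through $Q$. Therefore $\widetilde Y$ is compact and
the orbifold fundamental group is finite.\hfill$\Box$

\section{The degeneration property}

The subbundle $N^\vee\subset\Omega^1_X$ defines a filtration on each
$\Omega^m_X$, whose graded pieces are
$\Omega_\F^{m-p}\otimes\wedge^pN^\vee$. In this section we prove the
following

\begin{theo}\label{theo:degeneration}
For every unitary local system $\V$ on $X$,
\[
\sum_{j,p}h\big(X,\Omega^j_\F\otimes\wedge^pN^\vee\otimes\V\big)
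=h(X,\V).
\]
\end{theo}

By the Hodge decomposition,
$h(X,\V)=\sum_mh(X,\Omega_X^m\otimes\V)$. So the theorem says that the
spectral sequences of the filtered bundles $\Omega^m_X\otimes\V$
degenerate at $E_1$. We treat the two factors of $N$ in turn.

\subsection{The flat factor}

The use of the $\partial\bar\partial$-lemma below follows \cite{DGMS}
and Green--Lazarsfeld \cite{GL}. The idea of viewing cohomology as a
module over an exterior algebra is exploited, for instance, in
\cite{LP}.

\begin{prop}\label{prop:flat}
Let $L$ be a compact K\"ahler manifold and let $\E$ be a unitary local
system on $L$. Let $\theta:T_L\to\E\otimes\OO_L$ be a surjective
holomorphic map with kernel $T_\G$. Then for every unitary local system
$\V$ on $L$:
\begin{itemize}
\item[{\bfseries (a)}] for all $j$ and $q$ the sequence
\[
H^q(\Omega_L^{j-1}\otimes\E^\vee\otimes\V)\xrightarrow{\ \theta\ }
H^q(\Omega_L^j\otimes\V)\longrightarrow
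H^q(\Omega_\G^j\otimes\V)\longrightarrow0
\]
is exact;
\item[{\bfseries (b)}]
$\sum_{j,b}h(L,\Omega^j_\G\otimes\wedge^b\E^\vee\otimes\V)=h(L,\V)$.
\end{itemize}
\end{prop}
\noindent{\bfseries Proof.}
The exact sequence
$0\to\E^\vee\otimes\OO_L\to\Omega^1_L\to\Omega^1_\G\to0$ gives a finite
Koszul resolution $C^{(j)}_\bullet\to\Omega^j_\G\otimes\V$, where
\[
C^{(j)}_i=\op{Sym}^i\E^\vee\otimes\Omega_L^{j-i}\otimes\V
\]
and the differential is induced by $\theta$. Let $T_i^{j,q}(\V)$ be the
$i$-th homology of the complex of vector spaces
$H^q(L,C^{(j)}_\bullet)$.

Let $(D,\bar\partial+\theta)$ be the total Dolbeault complex of
$C^{(j)}_\bullet$. The form $\theta$ is closed, so the operator $\theta$
anticommutes with $\partial$. Consider the morphisms of complexes
\[
(D,\bar\partial+\theta)\longleftarrow
(\ker\partial,\bar\partial+\theta)\longrightarrow
(\ker\partial/\op{im}\partial,\theta).
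\]
By the $\partial\bar\partial$-lemma for unitary local systems, both are
quasi-isomorphisms on the graded pieces of the finite filtration by $i$.
So both are quasi-isomorphisms, and
\begin{equation}\label{eq:formal}
H^q(L,\Omega^j_\G\otimes\V)\cong\bigoplus_{i\geq0}T_i^{j,q+i}(\V).
\end{equation}
The summand with $i=0$ maps to the left hand side by restriction of
forms. Thus (a) will follow if we show that $T_i^{j,q}(\V)=0$ for $i>0$.

Note first that
\begin{equation}\label{eq:large}
T_i^{j,q}(\V)=0\quad\text{for all $i>\dim L$ and all $j$, $q$, $\V$.}
\end{equation}
Indeed $C_i^{(j)}=0$ for $j<i$. For $j\geq i>\dim L$ the left hand side
of \eqref{eq:formal} vanishes.

Next we interpret the $T_i$ as Tor groups. Write $\E$ as the local
system associated with a homomorphism $\pi_1(L)\to K=U(E)$ and the
standard representation $E$. Let $\mathbb A$ be the local system
associated with the algebra of matrix coefficients of $K$. It is a
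direct sum of unitary local systems of finite rank, and $K$ acts on it
by translations from the other side. Put
\[
\sH=\bigoplus_{j,q}H^q(L,\Omega^j_L\otimes\V\otimes\mathbb A).
\]
This is a direct sum of finite dimensional representations of $K$. Let
$W$ be a finite dimensional representation, with associated local system
$\mathbb W$. The Peter--Weyl theorem gives
\[
(\sH\otimes W)^K=\bigoplus_{j,q}
H^q(L,\Omega^j_L\otimes\V\otimes\mathbb W).
\]

Each $e\in E^\vee$ defines a matrix coefficient map $\E\to\mathbb A$,
which takes $\theta$ to an $\mathbb A$-valued $1$-form. Wedge product
with these forms makes $\sH$ a $K$-equivariant module over
$\Lambda=\wedge^\bullet E^\vee$. The groups
$\op{Tor}^\Lambda_i(\C,\sH)$ are computed by the Koszul complex
$\op{Sym}^\bullet E^\vee\otimes\sH$. Therefore
\[
\big(\op{Tor}^\Lambda_i(\C,\sH)\otimes W\big)^K
=\bigoplus_{j,q}T_i^{j,q}(\V\otimes\mathbb W).
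\]
By \eqref{eq:large}, $\op{Tor}_i^\Lambda(\C,\sH)=0$ for $i>\dim L$.

The algebra $\Lambda$ is local, finite dimensional and self-injective.
Hence every $\Lambda$-module has a minimal free resolution, and all free
$\Lambda$-modules are injective. We have shown that the minimal
resolution of $\sH$ is finite. If its length were positive, its last
differential would be a split injection, contradicting minimality. So
$\sH$ is free, and $T_i^{j,q}(\V)=0$ for $i>0$. This proves (a).

For (b), let $G^b\subset\Omega^m_L\otimes\V$ be the image of
$\Omega_L^{m-b}\otimes\wedge^b\E^\vee\otimes\V$. By (a), applied to
$\wedge^b\E^\vee\otimes\V$, the composite
\[
\Omega_L^{m-b}\otimes\wedge^b\E^\vee\otimes\V\longrightarrow G^b
\longrightarrow G^b/G^{b+1}
=\Omega_\G^{m-b}\otimes\wedge^b\E^\vee\otimes\V
\]
is surjective on cohomology. Hence all connecting maps vanish, and
$h(G^b)=h(G^{b+1})+h(G^b/G^{b+1})$. Summing over $b$ and $m$ and using
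the Hodge decomposition gives (b).\hfill$\Box$

\subsection{The compact factor}

We can now prove Theorem~\ref{theo:degeneration}. By the trace map, the
spectral sequences in question are direct summands of those on any
finite unramified cover of $X$. So by Proposition~\ref{prop:structure}
we may assume that the orbifold $Y$ is simply connected.

Let $f:X\to Y$ be the projection. Over an orbifold chart $U/G$ it is the
quotient by $G$ of a proper holomorphic submersion $X_U\to U$, where $G$
acts freely on $X_U$. By a \emph{fiber} $L$ we mean a fiber of one of
these submersions. It is a compact K\"ahler manifold which finitely
covers a leaf of $\F_1$. The restriction of $\theta$ to $L$ is
surjective with kernel $T_\F$. So Proposition~\ref{prop:flat} applies
to $L$.

\subsubsection{Topology}
Let $\V$ be a unitary local system on $X$. The groups $H^m(L,\V)$ form
an orbifold local system on $Y$, which must be trivial. The fibers
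satisfy the hard Lefschetz theorem for $\omega$ with coefficients in
$\V$. By the Blanchard--Deligne criterion \cite{De}, the Leray spectral
sequence of $f$ degenerates. Hence
\begin{equation}\label{eq:leray}
h(X,\V)=h(Y,\C)\,h(L,\V).
\end{equation}
Moreover $H^m(X,\V)\to H^m(L,\V)$ is surjective, and its kernel does not
depend on $L$. Restriction respects Hodge decompositions, so the same
two properties hold for
$H^q(X,\Omega^j_X\otimes\V)\to H^q(L,\Omega_L^j\otimes\V)$.

\subsubsection{Coherent cohomology}
Apply these properties to $\V$ and to $\E^\vee\otimes\V$. By
Proposition~\ref{prop:flat}(a), the map
\[
H^q(X,\Omega^j_X\otimes\V)\longrightarrow H^q(L,\Omega^j_\F\otimes\V)
\]
is surjective. Its kernel is the sum of the kernel of the restriction to
$H^q(L,\Omega^j_L\otimes\V)$ and the subspace
$\theta\,H^q(X,\Omega_X^{j-1}\otimes\E^\vee\otimes\V)$. This sum does
not depend on $L$. Choose a complement $P^{j,q}$ to it.

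By Grauert's theorem, the $q$-th direct image of $\Omega^j_\F\otimes\V$
under $X_U\to U$ is $P^{j,q}\otimes\OO_U$. The group $G$ acts trivially
on $P^{j,q}$, since these classes come from $X$. Let $\Omega^a_Y$ be the
sheaf of invariant holomorphic $a$-forms on the charts. The bundle
$N_1^\vee$ pulls back on $X_U$ to the pullback of $\Omega^1_U$. By the
projection formula, followed by taking $G$-invariants, cup product gives
a quasi-isomorphism
\[
\bigoplus_qP^{j,q}\otimes\Omega^a_Y[-q]\longrightarrow
Rf_*\big(\Omega^j_\F\otimes\wedge^aN_1^\vee\otimes\V\big).
\]
Thus
\[
h(X,\Omega^j_\F\otimes\wedge^aN_1^\vee\otimes\V)
=h(Y,\Omega^a_Y)\,h(L,\Omega^j_\F\otimes\V).
\]

Now replace $\V$ by $\wedge^b\E^\vee\otimes\V$ and sum over $a$, $b$ and
$j$. The left hand side becomes the sum in
Theorem~\ref{theo:degeneration}. By the Hodge decomposition for compact
K\"ahler orbifolds \cite{Ba} and Proposition~\ref{prop:flat}(b), the
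right hand side becomes $h(Y,\C)\,h(L,\V)$. By \eqref{eq:leray} this
equals $h(X,\V)$. The theorem follows.\hfill$\Box$

\subsection{The transverse de Rham complex}

\begin{cor}\label{cor:derham}
For every unitary local system $\V$ and every $p$, the spectral
sequences
\begin{align*}
E_1^{a,q}=H^q(X,\B^a\otimes\V)&\ \Longrightarrow\ H^{a+q}(X,\V),\\
E_1^{j,q}=H^q(X,\Omega^j_\F\otimes\wedge^pN^\vee\otimes\V)&\
\Longrightarrow\ H^{j+q}(X,\B^p\otimes\V)
\end{align*}
have finite dimensional terms and degenerate at $E_1$.
\end{cor}
\noindent{\bfseries Proof.}
They give the inequalities
\[
h(X,\V)\leq\sum_ph(X,\B^p\otimes\V)\leq
\sum_{j,p}h(X,\Omega^j_\F\otimes\wedge^pN^\vee\otimes\V).
\]
By Theorem~\ref{theo:degeneration} both are equalities.\hfill$\Box$

\section{Tian--Todorov theorems for foliations}

In this section we convert the degeneration property into smoothness of
the two deformation spaces of Section~\ref{sss:problems}.

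\subsection{Algebraic framework: transverse polyvector fields}

Recall that a dg Batalin--Vilkovisky algebra $(A,d,\Delta)$ is a unital
supercommutative algebra with two odd anticommuting operators of square
zero, where $d$ is a derivation, $\Delta$ has order at most two, and
$\Delta(1)=0$. The failure of $\Delta$ to be a derivation is a bracket
which makes $(A,d)$, with shifted parity, a dg Lie algebra. A dg Lie
algebra is {\bfseries homotopy abelian} if it is quasi-isomorphic to an
abelian one. Equivalently, all operations on its minimal model vanish.
In particular, for a $\mathbb Z$-graded algebra this property depends
only on the underlying $\mathbb Z/2$-grading. We need the following
criterion.

\begin{theo}[{\cite[Theorem~4.14(1), Proposition~4.11(ii)]{KKP}; see also
\cite{Te}}]\label{theo:bv}
Suppose that $H^\bullet(A[u]/(u^k),d+u\Delta)$ is free over
$\C[u]/(u^k)$ for every $k\geq1$. Then the dg Lie algebra of $A$ is
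homotopy abelian. So is every dg Lie subalgebra whose cohomology injects
into $H^\bullet(A,d)$.
\end{theo}

Since the transverse metric is Ricci flat, the parallel holomorphic
volume forms on the local leaf spaces form a unitary local system
$\mathbb K$ of rank one. Contraction gives isomorphisms
\begin{equation}\label{eq:contract}
\wedge^p\Theta\cong\B^{n-p}\otimes\mathbb K^\vee,\qquad
\wedge^pN\cong\wedge^{n-p}N^\vee\otimes\mathbb K^\vee,
\end{equation}
where $\wedge^p\Theta$ is formed over $\B^0$. Under the first one, the
de Rham differential becomes the divergence operator $\Delta$. This
makes $\wedge^\bullet\Theta$ a sheaf of Batalin--Vilkovisky algebras.
Its bracket is the Schouten bracket, up to the usual sign.

Let $\mathcal C^\bullet$ be the sheaf of complex $C^\infty$ forms on
$X$. For a sheaf $\mathcal S$ of complex vector spaces,
$\mathcal C^\bullet\otimes_\C\mathcal S$ is a fine resolution of
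$\mathcal S$. Put
\[
A=\Gamma(X,\mathcal C^\bullet\otimes_\C\wedge^\bullet\Theta),\qquad
\mathfrak g=\Gamma(X,\mathcal C^\bullet\otimes_\C\Theta).
\]
With $d$ acting on the first factor and $\Delta$ on the second, $A$ is a
dg Batalin--Vilkovisky algebra. The dg Lie subalgebra $\mathfrak g$ is a
model for $R\Gamma(X,\Theta)$.

\subsection{Transversely holomorphic deformations}

\begin{theo}\label{theo:transverse}
Let $\F$ be a transversely Calabi--Yau holomorphic foliation on a
compact K\"ahler manifold $X$. Then $R\Gamma(X,\Theta)$ is homotopy
abelian, and $\op{Kur}(\F)$ is smooth of dimension
\[
\dim H^1(X,N)+\dim H^0(X,\Omega^1_\F\otimes N).
\]
\end{theo}
\noindent{\bfseries Proof.}
By \eqref{eq:contract}, $(A[u],d+u\Delta)$ is the Rees complex of a
filtered complex whose spectral sequence is the first one in
Corollary~\ref{cor:derham}, with $\V=\mathbb K^\vee$. This spectral
sequence degenerates, so the cohomology of the Rees complex is a finite
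free $\C[u]$-module. Hence the hypothesis of Theorem~\ref{theo:bv}
holds. As a complex, $\mathfrak g$ is a direct summand of $(A,d)$. So
$\mathfrak g$ is homotopy abelian.

By Hinich's descent theorem \cite{Hi}, the deformation functor of
$\mathfrak g$ classifies torsors under
$\exp(\Theta\otimes\mathfrak m)$. This functor is therefore
unobstructed. Put $e=\dim H^1(X,\Theta)$. For each $k\geq2$ there is
then a deformation of $\F$ over
$R_k=\C[s_1,\dots,s_e]/(s_1,\dots,s_e)^k$ with bijective
Kodaira--Spencer map. It is induced from $\op{Kur}(\F)$. Thus the local
ring of $\op{Kur}(\F)$, which has embedding dimension $e$, surjects onto
every $R_k$. It is therefore regular.

The formula for $e$ follows from the second spectral sequence of
Corollary~\ref{cor:derham}, with $p=n-1$ and
$\V=\mathbb K^\vee$.\hfill$\Box$

\subsection{Holomorphic deformations}

\begin{theo}\label{theo:holomorphic}
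Let $X$ and $\F$ be as in Theorem~\ref{theo:transverse}, and let
$\mathcal X\to S$ be any deformation of $X$ over an analytic germ. Then:
\begin{itemize}
\item[{\bfseries (1)}] The map $\op{Fol}(\mathcal X/S)\to S$ is smooth
at $[\F]$, of relative dimension $\dim H^0(X,\Omega^1_\F\otimes N)$. In
particular $\F$ extends to a holomorphic family of foliations on the
fibers.
\item[{\bfseries (2)}] Every sufficiently small deformation of the
subbundle $T_\F$ inside $T_{\mathcal X/S}$ is involutive.
\end{itemize}
\end{theo}
\noindent{\bfseries Proof.}
By Corollary~\ref{cor:derham} and \eqref{eq:contract}, the maps
$H^q(X,\Theta)\to H^q(X,N)$ are surjective. So we have exact sequences
\begin{equation}\label{eq:short}
0\to H^q(X,N/\Theta)\to H^{q+1}(X,\Theta)\to H^{q+1}(X,N)\to0 .
\end{equation}

Let $R'\to R$ be a small extension of local Artin algebras with kernel
$I$. Let $X'$ be a deformation of $X$ over $R'$, and let $\F_R$ be a
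relative foliation on $X'\otimes R$ deforming $\F$. We must lift $\F_R$
to $X'$.

By the relative Frobenius theorem, we can choose local trivializations
of $X'$ in which $\F_R$ is the constant foliation. Write the transition
automorphisms as $g_{ij}=h_{ij}\exp(v_{ij})$. Here $h_{ij}$ is an
automorphism over $R'$ preserving the constant foliation, and $v_{ij}$
is a section of $T_X\otimes I$. A vector field preserves $\F$ exactly
when its image in $N$ lies in $\Theta$. Hence the $v_{ij}$ define a
class
\[
o\in H^1(X,N/\Theta)\otimes I .
\]
If $o=0$, we can change the trivializations by sections of
$T_X\otimes I$ so that all the $g_{ij}$ preserve the foliation. This
gives the required lift.

The image of $o$ in $H^2(X,\Theta)\otimes I$ is represented, up to sign,
by the automorphisms that $h_{ij}h_{jk}h_{ki}$ induce on the local leaf
spaces. This is the obstruction to lifting to $R'$ the transversely
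holomorphic foliation underlying $\F_R$. It vanishes by
Theorem~\ref{theo:transverse}. By \eqref{eq:short} with $q=1$ we get
$o=0$. So $\op{Fol}(\mathcal X/S)\to S$ is smooth at $[\F]$.

The relative tangent space is $H^0(X,N/\Theta)$. By \eqref{eq:short}
with $q=0$ and the dimension formula in Theorem~\ref{theo:transverse},
it has the same dimension as $H^0(X,\Omega^1_\F\otimes N)$. This proves
(1).

Finally, $H^0(X,\Omega^1_\F\otimes N)$ is the relative tangent space of
the Douady space of all quotients. A closed subspace which is smooth
over $S$ at a point, and has the full relative tangent space there,
coincides with the ambient space near that point. This proves
(2).\hfill$\Box$

\subsection{The role of the K\"ahler condition}

The K\"ahler metric on $X$ cannot be dropped from
Theorem~\ref{theo:transverse}. This is already visible for the simplest
non-trivial torus bundles. We include the elementary computation for
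completeness.

\begin{ex}\label{ex:kodaira}
Let $X$ be a primary Kodaira surface which is a principal elliptic
bundle of degree one over $\C/(\mathbb Z+\tau\mathbb Z)$. Let $\F$ be
the foliation by the fibers. It is transversely Euclidean and $N$ is
trivial. We show that $\op{Kur}(\F)$ is singular.

The group $\pi_1(X)$ has generators $a,b,c,e$, with $c$ and $e$ central
and $aba^{-1}b^{-1}=c$. On the universal cover, $\F$ is given by a
projection $z:\C^2\to\C$ with contractible fibers. So the deformations
of $\F$ over an Artin ring are the deformations, up to conjugation, of
the action
\[
a(z)=z+1,\qquad b(z)=z+\tau,\qquad c(z)=e(z)=z .
\]
Consider
\[
a(z)=z+1+\varepsilon z+\varepsilon^2\alpha(z),\quad
b(z)=z+\tau+\varepsilon^2\beta(z),\quad
c(z)=z+\varepsilon\tau+\varepsilon^2\gamma(z),
\]
where $\alpha,\beta,\gamma$ are entire functions. Together with
$e(z)=z$, these formulas define an action modulo $\varepsilon^2$. Modulo
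$\varepsilon^3$, the relations $ac=ca$ and $bc=cb$ read
\[
\gamma(z+1)=\gamma(z)+\tau,\qquad\gamma(z+\tau)=\gamma(z).
\]
Then $\gamma'$ is entire and doubly periodic, hence constant. The first
equation gives $\gamma'=\tau$ and the second gives $\gamma'=0$. So this
first order deformation does not extend to second order.
\end{ex}

\end{document}
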